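\documentclass[aps,nofootinbib]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}

\begin{document}
\title{The holographic screen with discrete displacements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Harmonic vibrations of the holographic screen, whatever their spectrum, cannot
give both flat rotation curves and the observed motion of planets. A screen with
discrete displacements of bits gives MOND at low temperatures and returns to the
Newton law exponentially fast. We bound the rate of this return, sharply for
independent bits, and reproduce all the usual interpolating functions to any
accuracy. In quasi-linear MOND, an explicit screen with 24 bits per cell also
meets the Cassini constraint on the quadrupole of the Solar System.
\end{abstract}
\maketitle

\section{Introduction}

In the holographic treatment of gravity by E.Verlinde \cite{Verlinde} and
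T.Padmanabhan \cite{Padmanabhan}, a sphere of area $A=4\pi r^2$ around a mass $M$
carries $N=A/G$ ``bits'' at the temperature $T=a/2\pi$, where $a$ is the
acceleration of free fall.\footnote{We use units with $\hbar=c=k_B=1$.} If the
thermal energy of the bits is
\begin{equation}\label{E}
 M=\frac12\,NT\,B(T),
\end{equation}
then the law of gravitation reads
\begin{equation}\label{law}
 a\,B(a/2\pi)=a_N,\qquad a_N=\frac{GM}{r^2}.
\end{equation}
Equipartition, $B=1$, gives the Newton law. The behavior $B\approx T/T_0$ at low
temperatures gives the modified Newtonian dynamics (MOND) \cite{Milgrom} with
$a_0=2\pi T_0$, and $B$ is its interpolating function $\mu(x)$, $x=a/a_0$.

Following the Debye correction of \cite{Gao}, X.Li and Z.Chang \cite{LiChang}
obtained MOND by taking the one-dimensional Debye function for $B$. V.Kiselev and
S.Timofeev \cite{KT} derived this function from transverse vibrations of the
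screen in de Sitter space-time with the Hubble rate $H_\Lambda$. Their number of
modes below a cutoff $T_c$, and their Milgrom acceleration, are
\begin{equation}\label{KT}
 N_G=\int\limits_0^{T_c}\frac{\ud\omega}{\pi\sqrt{H_\Lambda^2+\omega^2}},
 \qquad a_0=12H_\Lambda N_G .
\end{equation}
Later, E.Pazy and N.Argaman \cite{Pazy} treated the bits as a two-dimensional
quantum gas. Debye factors have also been used in relativistic extensions
\cite{Sheykhi,Rostami}.

However, these statistical models give $1-B\propto1/T$ at high temperatures. Such
a tail means a constant extra acceleration toward the Sun, which is known to
contradict the motion of planets \cite{Milgrom,Sereno}. A fast tail is not
sufficient either, since the field of the Galaxy induces a quadrupole $Q_2$ in the
Solar System \cite{Milgrom09,BN}. The Cassini data give \cite{Park}
\begin{equation}\label{Cassini}
 Q_2=(1.6\pm1.8)\times10^{-27}\ \mathrm{s}^{-2},
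\end{equation}
which requires an abrupt transition near $a_0$ \cite{Hees,DHF}. J.Ananias Neto
\cite{Neto} proposed the abrupt law $B=\min(T/T_0,1)$, but he postulated the
fraction of frozen bits and did not derive it from energy levels. We know of no
earlier set of levels on the screen shown to give MOND and to pass both planetary
tests.

Here we construct one. We keep the postulates (\ref{E})--(\ref{law}) and first show
that no choice of harmonic spectrum removes the extra acceleration. We then make
the displacements of bits discrete. The correction to the Newton law becomes
exponentially small, and for large cells of coupled bits $B$ tends to the
cumulative distribution of modes. Next we prove an upper bound on the exponent for
arbitrary energy levels and find the unique screen of independent bits that attains
it. Finally, we enclose $Q_2$ for an explicit screen within the interval
(\ref{Cassini}), in the quasi-linear formulation of MOND.

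\section{Cells of the screen and harmonic vibrations}

Let the bits be grouped into independent cells of $d$ bits each. A cell has the
levels $\lambda\epsilon_n$, where $0=\epsilon_0<\epsilon_1\le\epsilon_2\le\dots$
As in \cite{KT}, only the energy above the ground state enters (\ref{E}). The scale
$\lambda$ varies from cell to cell with a probability density $w(\lambda)$, which
we call the spectrum. We take $w$ bounded and continuous at zero, with $w(0)>0$.
The partition function is $Z(s)=\sum_n\ee^{-s\epsilon_n}$ at $s=\lambda/T$, and the
mean energy of a cell is $\frac d2Tb(s)$. Thus
\begin{equation}\label{B}
 b(s)=-\frac2d\,\frac{\ud\ln Z}{\ud\ln s},\qquad
 B(T)=\int\limits_0^\infty w(\lambda)\,b(\lambda/T)\,\ud\lambda .
\end{equation}
We assume throughout that $b\le1$, i.e. that a cell never holds more than its
equipartition share. Then $\ln Z$ grows at most logarithmically at $s\to0$ and
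decays exponentially at $s\to\infty$, so that
\begin{equation}\label{I}
 I=\int\limits_0^\infty b\,\ud s=\frac2d\int\limits_0^\infty\ln Z\,\ud s<\infty .
\end{equation}
Since $B/T=\int w(Ts)b(s)\,\ud s$, dominated convergence gives the MOND limit with
\begin{equation}\label{T0}
 \frac1{T_0}=w(0)\,I .
\end{equation}
The entropy per bit satisfies
\begin{equation}\label{Nernst}
 \frac SN=\frac B2+\frac1d\int\limits_0^\infty w(\lambda)\ln Z(\lambda/T)\,\ud\lambda
 \le T\,I\sup w ,
\end{equation}
so the Nernst theorem holds. The same mechanism, a finite density of small level
splittings, explains the linear heat capacity of glasses \cite{glass}.

A harmonic oscillator has $\epsilon_n=n$ and counts as $d=2$ bits. It gives
$b=s/(\ee^s-1)$ and $I=\pi^2/6$. With the flat spectrum, $w=1/T_c$ for
$\lambda<T_c$, one recovers the Debye function of \cite{LiChang,KT}.

To test a screen against planets, define the residual acceleration
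\begin{equation}\label{aR}
 a_R=a\,\frac{\ud a_N}{\ud a}-a_N .
\end{equation}
It vanishes whenever $a\propto1/r^2$, so it cannot be absorbed into $GM$. If $a$
exceeds $a_N$ by a constant, $a_R$ equals that constant. In general it controls the
precession of a nearly circular orbit, whose squared ratio of radial to orbital
frequencies is
$$
 3+\frac{\ud\ln a}{\ud\ln r}=1+\frac{2a_R}{a_N+a_R}.
$$
For oscillators with any distribution of frequencies we have
$$
 \frac{\ud a_N}{\ud a}=\int\limits_0^\infty w(\lambda)
 \left[\frac{\lambda/2T}{\sinh(\lambda/2T)}\right]^2\ud\lambda ,
$$
and the right-hand side grows with $T$. Hence
$\ud a_R/\ud a=a\,\ud^2a_N/\ud a^2>0$. At high temperatures $a_R$ tends to
$\pi\langle\lambda\rangle$, which is fixed by the zero-point energy. For the flat
spectrum this limit is $\pi^2a_0/24\approx0.41a_0$. The same coefficient was found
numerically for the gas of \cite{Pazy}.

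Thus, \emph{for every harmonic screen the residual acceleration at a planet is
larger than in the outskirts of a galaxy}. On a flat rotation curve $a_R=a_N$, and
this regime is observed at $a_N\sim10^{-11}$ m/s$^2$ \cite{RAR}. The tracking of
Saturn limits an extra radial acceleration to $10^{-14}$ m/s$^2$ \cite{Folkner}.
The discrepancy of three orders of magnitude does not depend on the spectrum, the
cutoff or the dimension of the Debye model.

\section{Discrete displacements of holographic screen ``bits''}

Suppose now that the transverse displacements of the $d$ bits in a cell are integer
multiples of a fixed length, as in the discrete Gaussian model of a crystal surface
\cite{ChuiWeeks}. The elastic energy is a positive definite quadratic form in $d$
integers. Absorbing its determinant into $\lambda$, we write the levels as
\begin{equation}\label{levels}
 \lambda\epsilon_v=\pi\lambda|v|^2,\qquad v\in L,
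\end{equation}
where $L\subset\mathbb R^d$ is a lattice with a unit cell of volume one. These are
also the levels of $d$ coupled quantum rotors.

The partition function is the theta series $\Theta(s)=\sum_{v\in L}\ee^{-\pi s|v|^2}$.
Marking the quantities of the dual lattice $L^*$ by a star, we get from the Poisson
summation formula
\begin{equation}\label{dual}
 \Theta(s)=s^{-d/2}\,\Theta^*(1/s),\qquad b(s)+b^*(1/s)=1 .
\end{equation}
Therefore $0<b<1$, and each bit carries $T/2$ at high temperatures with no constant
deficit. The departure from equipartition is as small as the thermal excitation of
a cold dual cell.

Two numbers describe the lattice:
\begin{equation}\label{alphaR}
 \alpha=\frac2d\,\big[\Theta(1)-1\big],\qquad
 R=\pi\min\big\{|v|^2:\ v\in L\cup L^*,\ v\ne0\big\}.
\end{equation}
Since $\Theta(1)=\Theta^*(1)$ and $\ln\Theta\le\Theta-1$, for $u\ge1$ we have
\begin{equation}\label{key}
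 \int\limits_u^\infty b(s)\,\frac{\ud s}{s}=\frac2d\ln\Theta(u)\le\alpha\,\ee^{-R(u-1)},
\end{equation}
and the same holds for $b^*$.

Let $W(T)=\int_0^Tw\,\ud\lambda$, and let $\lambda w(\lambda)\le1$. This condition
is met by every non-increasing spectrum. By (\ref{dual}),
$$
 B(T)-W(T)=\int\limits_T^\infty w(\lambda)\,b(\lambda/T)\,\ud\lambda
 -\int\limits_0^Tw(\lambda)\,b^*(T/\lambda)\,\ud\lambda .
$$
According to (\ref{key}), each integral lies between $0$ and $\alpha$. If $w$
vanishes above $T_c$ and $T\ge T_c$, only the second one remains, and its argument
$T/\lambda$ starts from $T/T_c$. We obtain
\begin{align}
 |B(T)-W(T)|&\le\alpha &&\mbox{at all } T,\label{uniform}\\
 0<1-B(T)&\le\alpha\,\ee^{-R(T/T_c-1)} &&\mbox{at } T\ge T_c .\label{tail}
\end{align}
Using (\ref{dual}) in the part $s<1$ of the integral (\ref{I}), we also find
\begin{equation}\label{Ibound}
 I=1+\frac2d\int\limits_1^\infty\left[\ln\Theta(u)+\frac{\ln\Theta^*(u)}{u^2}\right]\ud u,
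 \qquad 1<I\le1+\frac{2\alpha}{R}.
\end{equation}
For the flat spectrum $T_c=IT_0$. Let us consider three cases.

\emph{Independent bits.} For $L=\mathbb Z$ we have $R=\pi$ and
$\Theta=\theta(s)=\sum_{n\in\mathbb Z}\ee^{-\pi sn^2}$. The Jacobi product formula
gives $\ln\theta=2\sum_{k\ \mathrm{odd}}[k(\ee^{\pi ks}+1)]^{-1}$, and termwise
integration yields $I=\frac\pi2\ln2$. With the flat spectrum the interpolating
function has no free shape parameter:
\begin{equation}\label{rotor}
 \mu(x)=-\frac{2x}{I}\int\limits_0^{I/x}s\,\frac{\theta'(s)}{\theta(s)}\,\ud s,
 \qquad 1-\mu(x)=O\big(\ee^{-2x/\ln2}\big).
\end{equation}
At the orbit of Saturn $x\approx5\times10^5$, and (\ref{tail}) bounds the relative
correction to the Newton law by $\exp(-10^6)$.

\emph{The Leech lattice.} This lattice is self-dual, with $d=24$ and minimal squared
length $4$. Its theta series is the modular form $E_4^3-720\Delta$ taken at
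$\tau=\mathrm{i}s$ \cite{CS}. At $\tau=\mathrm{i}$ one has $E_4^3=1728\Delta$ and
$E_4=3\Gamma(\frac14)^8/(2\pi)^6=1.45576\ldots$ Hence
$\Theta(1)=\frac7{12}E_4^3<1.8$, and
\begin{equation}\label{Leech}
 \alpha<\frac1{15},\qquad R=4\pi,\qquad 1<I<1.011 .
\end{equation}

\emph{Large generic cells.} By the Siegel mean value theorem \cite{Siegel}, for
$d\ge2$ the average of $\sum_{v\ne0}f(v)$ over lattices of unit cell volume equals
$\int f\,\ud^dv$. The averaging measure is invariant under $L\mapsto L^*$. So the
mean of $\Theta(1)-1$ is $1$, and the mean number of nonzero vectors in a centered
ball of volume $1/K$ is $1/K$. Apply the Markov inequality to $\Theta(1)-1$ and to
this number for $L$ and $L^*$. For any $K>3$, a fraction at least $1-3/K$ of all
lattices then has
\begin{equation}\label{generic}
 \alpha\le\frac{2K}{d},\qquad R\ge\left[\frac{\Gamma(1+d/2)}{K}\right]^{2/d}.
\end{equation}
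Thus $\alpha\to0$ and $I\to1$ at large $d$, with no tuning of couplings. The abrupt
change of a generic theta series at $s=1$ is well known in lattice theory
\cite{MR,Ling,Bost}.

This solves the inverse problem for the screen. Take any continuously
differentiable $\mu$ with $\mu(0)=0$, $\mu'(0)=1$ and $\mu(\infty)=1$, such that
$\mu$ does not decrease and $\mu/x$ does not increase. The usual $n$- and
$\delta$-families \cite{Hees,DHF} are of this kind. The choice
$W(\lambda)=\mu(\lambda/T_*)$ gives $\lambda w\le W\le1$, and therefore
\begin{equation}\label{inverse}
 |B(T)-\mu(T/T_*)|\le\frac{2K}{d},\qquad T_0=\frac{T_*}{I}.
\end{equation}
\emph{Every such interpolating function is the uniform limit of screens with the
levels (\ref{levels}), and its derivative is their spectrum.} In the same limit,
(\ref{uniform}) turns the flat spectrum into the law $B=\min(T/T_0,1)$ postulated
in \cite{Neto}.

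The connection with de Sitter space-time is retained. If $\lambda$ is distributed as
the frequency in (\ref{KT}), then $w(0)=1/(\pi H_\Lambda N_G)$, and (\ref{T0}) gives
\begin{equation}\label{a0}
 a_0=\frac{2\pi^2}{I}\,H_\Lambda N_G
\end{equation}
at any $N_G$. The coefficient $12$ of \cite{KT} is the harmonic case $I=\pi^2/6$.
It becomes $4\pi/\ln2$ for independent discrete bits and $2\pi^2$ for large cells.
The observed $a_0$ corresponds to $N_G\approx10^{-2}$, for which this spectrum is
flat to about $0.1\%$.

\section{The fastest return to equipartition}

Could other levels do better? Consider any cell of Section II with any
non-increasing spectrum, and define the rate
\begin{equation}\label{sigma}
 \sigma=\liminf_{T\to\infty}\frac{T_0}{T}\,\ln\frac1{1-B(T)} .
\end{equation}
Suppose that $1-B=O(\ee^{-\kappa T})$ with $\kappa>0$, and fix $\lambda>0$ with
$w(\lambda)>0$. Since $b\le1$ and $w$ does not increase,
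$$
 1-B(T)\ge w(\lambda)\,T\int\limits_0^{\lambda/T}(1-b)\,\ud s .
$$
Hence $\int_0^s(1-b)\,\ud s'=O(s\,\ee^{-\kappa\lambda/s})$ at $s\to0$. Integration by
parts gives $\int_0^s(1-b)\,\ud s'/s'=O(\ee^{-\kappa\lambda/s})$. The derivative of
$\ln(s^{d/2}Z)$ with respect to $\ln s$ is $\frac d2(1-b)\ge0$. So there is
$\rho>0$ such that
\begin{equation}\label{asym}
 s^{d/2}Z(s)=\rho+O(\ee^{-\kappa\lambda/s}),\qquad Z(s)\ge\rho\,s^{-d/2}.
\end{equation}

Multiplying all $\epsilon_n$ by a constant and dividing all scales by it changes
neither the screen nor the ratio $I/\lambda$. We use this freedom to set
$\kappa\lambda=\pi$. In Appendix \ref{app1} we show that (\ref{asym}) then implies
\begin{equation}\label{lemma}
 \rho\ge\frac{\pi^{d/2}}{2^d\,\Gamma(1+d/2)},\qquad\mbox{and}\qquad
 Z(s)\ge\theta(s)\ \mbox{ for all } s>0\ \mbox{ if } d=1 .
\end{equation}
Inserting $Z\ge\max(1,\rho s^{-d/2})$ into (\ref{I}) gives $I\ge\rho^{2/d}$. Thus
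$I\ge I_d$, where
$$
 I_1=\frac\pi2\ln2,\qquad I_d=\frac{\pi}{4\,\Gamma(1+d/2)^{2/d}}\quad(d\ge2).
$$
In an arbitrary normalization this reads $I/\lambda\ge\kappa I_d/\pi$. By
(\ref{T0}),
$$
 \frac1{T_0}\ge w(0)\,\lambda\,\frac{\kappa I_d}{\pi}.
$$
Let $\lambda$ tend to the upper end $T_c$ of the spectrum, which is therefore
finite. Normalization of $w$ gives $w(0)T_c\ge1$, so $\kappa T_0\le\pi/I_d$. We
conclude that, \emph{whatever the levels,}
\begin{equation}\label{bound}
 \sigma\le\frac2{\ln2}\quad\mbox{at } d=1,\qquad
 \sigma\le4\,\Gamma(1+d/2)^{2/d}\quad\mbox{at } d\ge2 .
\end{equation}

The screen (\ref{rotor}) attains the first bound, and it is the only one that does.
Indeed, let $d=1$ and $\sigma=2/\ln2$, and normalize the levels so that
$T_c/T_0=I_1$. Then $\kappa\lambda$ can be taken arbitrarily close to $\pi$, which
suffices for Appendix \ref{app1}. So $Z\ge\theta$ and $I\ge I_1$. But (\ref{T0})
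now says that $w(0)T_c\,I=I_1$. This forces $w(0)T_c=1$ and $Z=\theta$, i.e. the
flat spectrum and the levels $\pi n^2$, $n\in\mathbb Z$.

At large $d$ the second bound is asymptotic to $2d/\ee$. Generic lattices with the
flat spectrum have $\sigma\ge R/I\ge(1-o(1))\,d/(2\ee)$, by (\ref{tail}) and
(\ref{generic}). They are thus optimal asymptotically within a factor of four, and a
large rate requires proportionally many coupled bits.

\section{The Sun in the field of the Galaxy}

The law (\ref{law}) refers to spherical sources. It has two standard extensions:
the nonlinear Poisson equation \cite{BM} and the quasi-linear formulation
\cite{QUMOND}. We adopt the second, in which the quadrupole is given by an exact
integral.

Take the flat spectrum and measure accelerations in units of
$a_c=2\pi T_c=Ia_0$. Put $y=a_N/a_c$ and $h(y)=(a-a_N)/a_c$. Let $\eta a_c$ be the
Newtonian field of the Galaxy, related as usual to the observed field $a_g$ by
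(\ref{law}), and let $\mathbf e$ be its direction. The anomalous potential near the
Sun is $-\frac12Q_2\,x^ix^j(e_ie_j-\frac13\delta_{ij})$, where\footnote{Our $q$ has
the sign opposite to that of \cite{Milgrom09,Hees}.} \cite{Milgrom09,QUMOND,Hees}
\begin{equation}\label{Q2}
 Q_2=\frac{3\,a_c^{3/2}}{2\sqrt{GM_\odot}}\;q,\qquad
 q=3\int\limits_0^\infty\ud v\int\limits_{-1}^1\ud\xi\;\frac{h(y)}{y}
 \left[\eta P_3(\xi)+v^2P_2(\xi)\right].
\end{equation}
Here $y^2=\eta^2+v^4+2\eta v^2\xi$, and $P_l$ are the Legendre polynomials. In
Appendix \ref{app2} we reduce this to $q=\int_0^\infty h(y)k(y)\,\ud y$ and prove
\begin{equation}\label{kernel}
 1\le\frac{k(y)}{\frac32\,\eta^{-7/2}y^3}\le\left(1-\frac{y^2}{\eta^2}\right)^{-1/2}
 \quad(y<\eta),\qquad
 |k(y)|\le\frac{3y}{\eta\,|y-\eta|^{1/2}}\quad(y\ne\eta).
\end{equation}

Consider first the limiting law $\mu=\min(x,1)$, whose quadrupole was already
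discussed in \cite{Milgrom09}. Here $h=\sqrt y-y$ at $y<1$ and $h=0$ otherwise, so
$\int y^3h\,\ud y=1/45$. For $a_g>a_0$ we get
\begin{equation}\label{Qsharp}
 Q_2=\frac{\chi\,a_0^5}{20\,a_g^{7/2}\sqrt{GM_\odot}},\qquad
 1\le\chi\le\left(1-\frac{a_0^2}{a_g^2}\right)^{-1/2}.
\end{equation}
With $a_g=2.32\times10^{-10}$ m/s$^2$ \cite{Gaia}, this gives
$0<Q_2<2.3\times10^{-27}$ s$^{-2}$ for every $a_0\le1.5\times10^{-10}$ m/s$^2$.

A finite cell is already enough. Take the Leech lattice, the same $a_g$, and
$a_0=1.2\times10^{-10}$ m/s$^2$ \cite{RAR}. By (\ref{tail}) and (\ref{Leech}),
$1.9<\eta<1.94$. Let $u=a/a_c$, so that
$$
 y=u^2\int\limits_0^{1/u}b\,\ud s,\qquad h=u-y .
$$
We always have $y\le Iu^2$ and $y\le u$. At $u\le1$, (\ref{tail}) taken at $T=T_c$
gives $y\ge(1-\alpha)u^2$, whence $u\le\sqrt y+\alpha$. At $u\ge1$ it gives
$h\le\alpha u\,\ee^{-R(u-1)}$, a decreasing function of $u$. Therefore
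\begin{equation}\label{hbounds}
 h\ge\max\big(0,\sqrt{y/I}-y\big),\qquad
 h\le\begin{cases}\sqrt y-y+\alpha,&y\le1,\\
 \alpha\,y\,\ee^{-R(y-1)},&y\ge1.\end{cases}
\end{equation}

Split $q=q_1+q_2$ at $y=3/2$. In $q_1$ the upper factor in (\ref{kernel}) is less
than $1.63$, and $y^4\le\ee^{4(y-1)}$. Hence
$$
 0.0031<\frac{\eta^{-7/2}}{30\,I^5}\le q_1\le
 1.63\cdot\frac32\,\eta^{-7/2}\left(\frac1{45}+\frac\alpha4+\frac{\alpha}{R-4}\right)<0.0121 .
$$
In $q_2$ put $t=y-\frac32$ and use $y^2\le\frac94\ee^{4t/3}$. The rearrangement
inequality gives $\int_0^\infty\ee^{-ct}|t-t_0|^{-1/2}\ud t\le\sqrt{2\pi/c}$ for any
$t_0$, so
$$
 |q_2|\le\frac{27\alpha}{4\eta}\,\ee^{-R/2}\sqrt{\frac{2\pi}{R-4/3}}<0.0004 .
$$
Thus $0.0027<q<0.0125$. The coefficient of $q$ in (\ref{Q2}) lies between
$1.71\times10^{-25}$ and $1.75\times10^{-25}$ s$^{-2}$, and we arrive at
\begin{equation}\label{result}
 0.4\times10^{-27}\ \mathrm{s}^{-2}<Q_2<2.2\times10^{-27}\ \mathrm{s}^{-2}.
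\end{equation}
\emph{The whole range lies within one standard deviation of the measured value
(\ref{Cassini}).} The spherical correction at the planets is negligible by
(\ref{tail}).

\section{Discussion and conclusion}

The galactic law and the planetary law probe different properties of the screen.
The first needs only a finite density of soft cells, and so does the Nernst theorem.
The second depends on the levels inside a cell. Harmonic levels always leave a
residual acceleration, while the levels (\ref{levels}) do not, because of the
duality (\ref{dual}). They keep the MOND limit of \cite{KT} and its relation to the
de Sitter scale, now in the form (\ref{a0}). They replace the power tail by an
exponential one, optimal in the sense of (\ref{bound}), and they allow the
quadrupole (\ref{result}).

These results have definite limits. The postulates (\ref{E})--(\ref{law}), the
independence of cells and the spectrum $w$ are assumptions, and the treatment is
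nonrelativistic. The number $N_G$ remains free, so the value of $a_0$ is not
predicted. The estimate (\ref{result}) is proved for the quasi-linear formulation
only. For the nonlinear Poisson equation, the numerical solution of \cite{BN} with
the nearly abrupt function $x(1+x^{20})^{-1/20}$ gives
$Q_2\approx2\times10^{-27}$ s$^{-2}$. This suggests the same conclusion but does not
prove it for our screens.

We have also not fitted rotation curves. The SPARC galaxies prefer a gradual
transition, with the shape parameter $\delta\approx1$, and this conflicts with the
Cassini data in both formulations \cite{DHF}. No model of the screen can change
that, since the conflict concerns the function $\mu$ itself. The recent
MIGHTEE-HI/LADUMA sample instead gives $\delta=4.10^{+1.4}_{-0.68}$, reported to be
consistent with the Solar System constraints \cite{Mightee}. By (\ref{inverse}),
large discrete cells reproduce either shape, and a measurement of $\mu$ becomes a
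measurement of their spectrum.

\appendix

\section{\label{app1}Lower bounds on the partition function}

Let $Z(s)=\sum_n\ee^{-s\epsilon_n}$ with $\epsilon_0=0<\epsilon_1$. Assume that
$s^{d/2}Z(s)=\rho+O(\ee^{-c/s})$ at $s\to0$ for every $c<\pi$. We prove
(\ref{lemma}).

Let $m$ be the measure on $\mathbb R^d$ that spreads a unit mass uniformly over each
sphere $\pi|p|^2=\epsilon_n$. Then $m(\{0\})=1$ and
$Z(s)=\int\ee^{-\pi s|p|^2}\ud m$. A ball of large radius $r$ has mass at most
$\ee^\pi Z(r^{-2})=O(r^d)$. So $m-\rho\,\ud^dp$ has a tempered, rotation-invariant
Fourier transform $D(\xi)$, taken with the kernel $\ee^{-2\pi\mathrm{i}p\cdot\xi}$.

Define a tempered distribution $U$ supported in $[0,\infty)$ by
$\langle U,\varphi\rangle=\langle D,\varphi(\pi|\xi|^2)\rangle$. Its Laplace
transform is
$$
 \tilde U(t)=\big\langle D,\ee^{-\pi t|\xi|^2}\big\rangle=t^{-d/2}Z(1/t)-\rho .
$$
It is holomorphic and polynomially bounded at $\mathrm{Re}\,t\ge1$. The function
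$\ee^{ct}\tilde U(t)$ is thus of exponential type there, polynomially bounded on the
line $\mathrm{Re}\,t=1$, and bounded on the real ray $t\ge1$. By the
Phragm\'en--Lindel\"of principle in the two quadrants, it is polynomially bounded in
the whole half-plane. The Paley--Wiener--Schwartz theorem then places the support of
$U$ in $[c,\infty)$ for every $c<\pi$. Smooth radial test functions are smooth
functions of $|\xi|^2$, so $D$ vanishes at $|\xi|<1$. Consequently
\begin{equation}\label{quad}
 \int f\,\ud m=\rho\int f\,\ud^dp
\end{equation}
for every Schwartz function $f$ whose Fourier transform is supported in $|\xi|<1$.

Take $f=|\hat\psi|^2$, with $\psi$ real, smooth and supported in $|\xi|<\frac12$.
Keeping only the mass at the origin, we get $(\int\psi)^2\le\rho\int\psi^2$. As
$\psi$ tends to the indicator of the ball, we find that $\rho$ is at least the
volume of this ball. This is the first inequality in (\ref{lemma}). At $d=1$ it
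reads $\rho\ge1$.

Now let $d=1$. The identity (\ref{quad}) extends to $f=O(p^{-2})$ with the Fourier
transform supported in $[-1,1]$. To see this, take a Schwartz function $\varphi$ with
$\varphi(0)=1$ and $\hat\varphi$ supported in $(-1,1)$, apply (\ref{quad}) to
$f((1-\varepsilon)p)\,\varphi(\varepsilon p)$, and let $\varepsilon\to0$ by dominated
convergence.

We need such a function lying below the Gaussian. The method is the Hermite
interpolation of H.Cohn and A.Kumar \cite{CK}; see also \cite{CLV}. Put
$\phi(z)=\ee^{-\pi sz}$, take the nodes $z_1,z_2,\ldots=1,1,4,4,9,9,\ldots$, and let
$\Pi_j(z)=\prod_{i\le j}(1-z/z_i)$. The Newton interpolation formula reads
$$
 \phi(z)=\sum_{j<n}c_j\,\Pi_j(z)+r_n(z)\,\Pi_n(z),
$$
where, in terms of divided differences,
$$
 r_n(z)=(-1)^nz_1\cdots z_n\,\phi[z_1,\ldots,z_n,z],\qquad c_j=r_j(z_{j+1}).
$$
By the Hermite--Genocchi formula, the divided difference is an average of
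$\phi^{(n)}/n!$ over convex combinations of its arguments. Since $(-1)^n\phi^{(n)}$
is positive and decreasing, $c_j>0$ and $0<r_n(z)\le r_n(0)$ at $z\ge0$. Setting
$z=0$ gives $\sum_{j<n}c_j+r_n(0)=1$.

The series $f(p)=\sum_jc_j\Pi_j(p^2)$ therefore defines an entire function with
$0\le f(0)\le1$ and $|f(p)|\le(\sinh\pi|p|/\pi|p|)^2$. Letting $n\to\infty$ through
even values, we get for real $p$
$$
 0\le\ee^{-\pi sp^2}-f(p)\le\left(\frac{\sin\pi p}{\pi p}\right)^2 .
$$
So $f=O(p^{-2})$, and by the Paley--Wiener theorem its Fourier transform is
supported in $[-1,1]$. Moreover, $f$ equals the Gaussian at nonzero integers, and
the Poisson formula gives $\int f\,\ud p=f(0)+\theta(s)-1>0$. Finally,
$$
 Z(s)\ge\int f\,\ud m+1-f(0)=\rho\int f\,\ud p+1-f(0)\ge\theta(s),
$$
which is the second inequality in (\ref{lemma}).

\section{\label{app2}The kernel of the quadrupole}

In (\ref{Q2}) introduce the vector $\mathbf p=p\,\mathbf n$ with $p=v^2$ and
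$\mathbf n\cdot\mathbf e=\xi$. Then $\ud v\,\ud\xi$ becomes
$\ud^3p/(4\pi p^{5/2})$, and $y=|\mathbf p+\eta\mathbf e|$. Hence
$q=\int hk\,\ud y$ with
$$
 k(y)=3y\left\langle\eta\,p^{-5/2}P_3(\xi)+p^{-3/2}P_2(\xi)\right\rangle_y ,
$$
where the average is over the sphere of radius $y$ centered at
$\mathbf p=-\eta\mathbf e$.

At small $y$, the average of an analytic function $f$ is
$\sum_jy^{2j}\nabla^{2j}f/(2j+1)!$, evaluated at the center, where $p=\eta$ and
$\xi=-1$. We use
$$
 \nabla^2(p^\gamma P_l)=(\gamma-l)(\gamma+l+1)\,p^{\gamma-2}P_l
$$
and $(2j+1)!=4^jj!\,(\frac32)_j$, with $(\cdot)_j$ the Pochhammer symbol. This gives
$$
 k=\frac{3y}{\eta^{3/2}}\sum_{j\ge0}
 \frac{(-\frac34)_j\left[(\frac74)_j-(\frac{11}4)_j\right]}{j!\,(\frac32)_j}
 \left(\frac y\eta\right)^{2j}
 =\frac{3y^3}{2\eta^{7/2}}\;{}_2F_1\!\left(\frac14,\frac{11}4;\frac52;\frac{y^2}{\eta^2}\right).
$$
By analyticity the formula holds at all $y<\eta$. The hypergeometric series has
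positive coefficients, so its sum is at least one. The Euler transformation turns it
into $(1-y^2/\eta^2)^{-1/2}\,{}_2F_1(\frac94,-\frac14;\frac52;y^2/\eta^2)$. All
coefficients of the new series after the first are negative, so its sum is at most
one. This proves the first part of (\ref{kernel}).

For the second part, note that
$$
 \eta P_3+pP_2=(\mathbf p+\eta\mathbf e)\cdot\mathbf t,\qquad
 \mathbf t=P_2\,\mathbf n+\xi(\xi\mathbf n-\mathbf e),\qquad
 |\mathbf t|^2=\frac{5\xi^4-2\xi^2+1}{4}\le1 .
$$
Therefore $|\eta P_3+pP_2|\le y$, and
$$
 |k|\le3y^2\big\langle p^{-5/2}\big\rangle_y
 =\frac{3y}{2\eta}\int\limits_{|y-\eta|}^{y+\eta}\frac{\ud p}{p^{3/2}}
 \le\frac{3y}{\eta\,|y-\eta|^{1/2}} .
$$

\begin{thebibliography}{99}
\bibitem{Verlinde} E.~Verlinde, JHEP {\bf 1104}, 029 (2011), arXiv:1001.0785.
\bibitem{Padmanabhan} T.~Padmanabhan, Mod. Phys. Lett. A {\bf 25}, 1129 (2010).
\bibitem{Milgrom} M.~Milgrom, Astrophys. J. {\bf 270}, 365 (1983).
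\bibitem{Gao} C.~Gao, Phys. Rev. D {\bf 81}, 087306 (2010).
\bibitem{LiChang} X.~Li and Z.~Chang, Commun. Theor. Phys. {\bf 55}, 733 (2011),
arXiv:1005.1169.
\bibitem{KT} V.~V.~Kiselev and S.~A.~Timofeev, Mod. Phys. Lett. A {\bf 26}, 109
(2011), arXiv:1009.1301.
\bibitem{Pazy} E.~Pazy and N.~Argaman, Phys. Rev. D {\bf 85}, 104021 (2012),
arXiv:1106.4108.
\bibitem{Sheykhi} A.~Sheykhi and K.~Rezazadeh Sarab, arXiv:1206.1030.
\bibitem{Rostami} A.~Rostami, K.~Rezazadeh and M.~Rostampour, arXiv:2511.05632;
A.~Rostami, M.~Rostampour, A.~Yarahmadi and K.~Rezazadeh, arXiv:2609.04966.
\bibitem{Sereno} M.~Sereno and Ph.~Jetzer, Mon. Not. R. Astron. Soc. {\bf 371}, 626
(2006).
\bibitem{Milgrom09} M.~Milgrom, Mon. Not. R. Astron. Soc. {\bf 399}, 474 (2009),
arXiv:0906.4817.
\bibitem{BN} L.~Blanchet and J.~Novak, Mon. Not. R. Astron. Soc. {\bf 412}, 2530
(2011).
\bibitem{Park} R.~S.~Park {\it et al.} (2026), as quoted in \cite{Mightee}.
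\bibitem{Hees} A.~Hees, B.~Famaey, G.~W.~Angus and G.~Gentile, Mon. Not. R. Astron.
Soc. {\bf 455}, 449 (2016), arXiv:1510.01369.
\bibitem{DHF} H.~Desmond, A.~Hees and B.~Famaey, Mon. Not. R. Astron. Soc.
{\bf 530}, 1781 (2024).
\bibitem{Neto} J.~Ananias Neto, arXiv:1009.4944.
\bibitem{glass} P.~W.~Anderson, B.~I.~Halperin and C.~M.~Varma, Phil. Mag. {\bf 25},
1 (1972); W.~A.~Phillips, J. Low Temp. Phys. {\bf 7}, 351 (1972).
\bibitem{RAR} S.~S.~McGaugh, F.~Lelli and J.~M.~Schombert, Phys. Rev. Lett.
{\bf 117}, 201101 (2016).
\bibitem{Folkner} W.~M.~Folkner, Proc. IAU Symp. {\bf 261}, 155 (2010).
\bibitem{ChuiWeeks} S.~T.~Chui and J.~D.~Weeks, Phys. Rev. B {\bf 14}, 4978 (1976).
\bibitem{CS} J.~H.~Conway and N.~J.~A.~Sloane, {\it Sphere Packings, Lattices and
Groups}, 3rd ed. (Springer, New York, 1999).
\bibitem{Siegel} C.~L.~Siegel, Ann. Math. {\bf 46}, 340 (1945).
\bibitem{MR} D.~Micciancio and O.~Regev, SIAM J. Comput. {\bf 37}, 267 (2007).
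\bibitem{Ling} C.~Ling, L.~Luzzi, J.-C.~Belfiore and D.~Stehl\'e, IEEE Trans. Inf.
Theory {\bf 60}, 6399 (2014).
\bibitem{Bost} J.-B.~Bost, arXiv:1512.08946; arXiv:1909.04992.
\bibitem{BM} J.~Bekenstein and M.~Milgrom, Astrophys. J. {\bf 286}, 7 (1984).
\bibitem{QUMOND} M.~Milgrom, Mon. Not. R. Astron. Soc. {\bf 403}, 886 (2010).
\bibitem{Gaia} Gaia Collaboration, S.~A.~Klioner {\it et al.}, Astron. Astrophys.
{\bf 649}, A9 (2021).
\bibitem{Mightee} A.~A.~V\u{a}r\u{a}\c{s}teanu {\it et al.}, arXiv:2608.03576.
\bibitem{CK} H.~Cohn and A.~Kumar, J. Amer. Math. Soc. {\bf 20}, 99 (2007).
\bibitem{CLV} E.~Carneiro, F.~Littmann and J.~D.~Vaaler, Trans. Amer. Math. Soc.
{\bf 365}, 3493 (2013).
\end{thebibliography}

\end{document}
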